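\documentclass{article}
\usepackage{amsmath,amssymb,times}
\usepackage[numbers]{natbib}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pn}{\mathbb{P}_n}

\begin{document}

\title{Optimal Trials and Minimax Sample Sizes for the Effect of Antibodies in Vaccination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proportion of a vaccine effect that is due to antibodies depends on a cross-world quantity. Fay and Follmann showed that passive immunization followed by closeout vaccination identifies one version of it, $\lambda_a$, without cross-world independence. We determine how accurately any trial can estimate $\lambda_a$, and we give a trial that attains this accuracy. We allow adaptive assignment, arbitrary manipulation of antibody levels, pre-existing antibodies, and any discrete or continuous distribution of the antibody response. Up to constants, the minimax error is that of an ordinary efficacy trial plus an explicit term $\Psi(N)$, which balances the bias and the entropy of grouping antibody responses into bins. With $n$ participants and an attack rate of order $p$, the effective sample size $N$ is $np^2$, whereas an efficacy trial has $np$. Recording exposures can raise $N$ as far as $np$. For finitely many antibody levels and a rare disease, we find the exact efficiency bound over all trials and attain it with a square-root rule for assigning doses. In an example with a 1\% attack rate, no trial with fewer than 1.3 million participants can distinguish $\lambda_a=35\%$ from $\lambda_a=60\%$ with error rates of 5\%.
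\end{abstract}

\section{Introduction}

We ask how large a trial must be, and how it should be run, to learn the proportion of a vaccine effect that acts through antibodies. The usual mediation analysis assumes that, given baseline covariates, the antibody response a person would have is independent of the outcomes that person would have at fixed antibody levels \citep{Imai2010,Gilbert2022}. Randomization does not ensure this cross-world independence. People who respond well to a vaccine may also be better at using antibodies, or less susceptible to begin with.

\citet{Fay2022} proposed replacing the assumption by an experiment. Unvaccinated participants are given monoclonal antibodies at a randomized level. Those who remain free of disease are vaccinated at closeout, to see what their own response would have been. This identifies the \emph{adding} (or pure) indirect effect and its proportion mediated, $\lambda_a$. Fay and Follmann singled out this design as feasible. They left open its details, its estimators, the modifications it might need, and the case of participants who already have antibodies.

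Earlier work does not say what such an experiment costs. Closeout vaccination is due to \citet{Follmann2006}, who used it for principal stratification. In that setting, \citet{Huang2013} studied how to sample participants for antibody measurement. \citet{Luedtke} derived nonparametric efficient estimators for a given design and a discrete marker, with an extension to continuous markers. \citet{Imai2013} identified natural effects by crossover designs in which the mediator is observed first and then set in the other arm, an order that is impossible when the treatment is a vaccine. \citet{Nabi2026} removed the cross-world nesting by means of a baseline marker that determines the response, and \citet{Miles2017} gave bounds in place of identification. The efficiency theory of \citet{Tchetgen2012} relies on sequential ignorability. To our knowledge, no previous result limits the accuracy of all trials for a natural indirect effect without that assumption, or shows that some trial is optimal.

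Our main result, Theorem~\ref{thm:main}, does both. Let $W$ be a participant's probability of exposure given whatever is recorded about exposure, and put $p=E[W]$. For a trial of $n$ participants, the minimax error for $\lambda_a$ has order
\[
\frac{1}{\sqrt{np}}+\Psi(N),\qquad N=nE[W^2],
\]
where $\Psi$ is an explicit functional of the distribution of the antibody response. The result holds at every sample size and for every such distribution. Without exposure records, $N=np^2$. A trial of 30,000 people with a 1\% attack rate then has 300 expected cases in the absence of vaccination, but an effective sample size of about 3 for the cross-world part of the problem. The theorem also shows what helps: a higher attack rate, records of exposure, and baseline prediction of the response. We give a design that uses all three and attains the bound.

Section~\ref{sec:background} defines the estimands and the class of trials. Section~\ref{sec:info} explains the factor $p^2$ and gives an example. Section~\ref{sec:minimax} states the main theorem, and Section~\ref{sec:design} describes the optimal design and the exact efficiency bound. Proofs are in the Supplement.

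\section{Background}
\label{sec:background}

\subsection{Potential Outcomes and Exposure}

Antibody levels lie in a compact set $\cS\subset\mathbb{R}$, which may be finite. Let $X$ be baseline covariates with finitely or countably many values. Let $M_1$ and $M_0$ be a participant's antibody levels with and without vaccination. We assume that $M_1\ge M_0$ and that $M_0=m_0(X)$ is among the baseline measurements. In a naive population $M_0$ is the undetectable level. Write $\cS_x=\{m\in\cS:m\ge m_0(x)\}$, and let $f_x$ be the distribution of $M_1$ given $X=x$.

Let $Y_{am}$ indicate disease when vaccination status is set to $a$ and the antibody level to $m$. Following \citet{Fay2022}, we write $Y_{am}=ZY^*_{am}$, where $Z$ indicates exposure and $Y^*_{am}$ indicates disease if exposed. The trial may collect information on exposure, such as local incidence or illness in the household. We summarize it by an observed variable $W\in[0,1]$ of known distribution, with $\Pr[Z=1\mid W]=W$. We assume that $(W,Z)$ is unaffected by treatment and independent of $(X,M_1,\{Y^*_{am}\})$. Put
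\[
p=E[W]>0,\qquad N=nE[W^2].
\]
If nothing is recorded, then $W=p$, and the exposure model amounts to saying that no subgroup has risk above $p$. Participants are independent draws from the population.

\subsection{The Proportion Mediated}

Define the risks
\[
r_a(m,k,x)=\Pr[Y^*_{am}=1\mid M_1=k,X=x].
\]
The first argument is the level a person has, and the second is the level that person would make if vaccinated. Cross-world independence says that $r_0$ does not depend on $k$. We allow any dependence. Put
\[
\mu=E[r_0(M_0,M_1,X)],\quad \psi=E[r_0(M_1,M_1,X)],\quad \nu=E[r_1(M_1,M_1,X)].
\]
The total ratio effect, the adding indirect effect and the proportion mediated are
\[
\theta_T=\frac{E[Y_{1M_1}]}{E[Y_{0M_0}]}=\frac{\nu}{\mu},\qquad
\theta_{I_a}=\frac{E[Y_{0M_1}]}{E[Y_{0M_0}]}=\frac{\psi}{\mu},\qquad
\lambda_a=\frac{\log\theta_{I_a}}{\log\theta_T}.
\]

\subsection{The Model}

Let $d\le 1$ be a continuous metric on $\cS$ that respects order, meaning that $d(m,m')\le d(l,l')$ whenever $l\le m\le m'\le l'$. For fixed distributions of $(X,M_1)$ and of $W$, the model $\cP$ consists of the populations that satisfy the following.
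\begin{description}
\item[$Mon$:] $Y^*_{1m}\le Y^*_{0m}$, and $Y^*_{am}$ is nonincreasing in $m$.
\item[$Lip$:] $|r_0(m,k,x)-r_0(m',k,x)|\le d(m,m')$ for all $m,m',k,x$.
\item[$Range$:] $\mu\ge 1/2$ and $0.05\le\theta_T\le0.5$.
\end{description}
Assumption $Mon$ is the monotonicity of \citet{Robins1992} used in the base model of \citet{Fay2022}. When $\cS$ is finite we may take the discrete metric, $d(m,m')=1$ for $m\ne m'$, and then $Lip$ assumes nothing. For continuous levels we may take $d(m,m')=\min(1,L|m-m'|^s)$ with $0<s\le1$. Assumption $Range$ keeps the ratios and logarithms stable. Widening its limits, while keeping $\mu$ away from $0$ and $\theta_T$ away from $0$ and $1$, changes only constants.

\subsection{Trials}

A \emph{trial} treats each of $n$ participants in one of two ways.
\begin{description}
\item[Vaccinate.] Observe $M_1$, then leave the antibody level alone or set it to any $m$, and observe the outcome.
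\item[Do not vaccinate.] Set the antibody level to any $m$ and observe $Y_{0m}$. If $Y_{0m}=0$, vaccinate at closeout and observe $M_1$.
\end{description}
Placebo is the second option with $m=M_0$. As in \citet{Fay2022}, we assume that infused and vaccine-induced antibodies act alike, and that the closeout response of a disease-free participant equals $M_1$. The response of a participant who has had the disease does not reveal $M_1$.

The investigator may see every $(X_i,W_i)$ in advance, randomize, and base each choice on all earlier results. Simultaneous enrollment, partial closeout and late collection of $W$ only withhold information, so they are included. Waning antibodies, repeated infusions and event times are also covered, provided each participant has a single opportunity for exposure at an independent time. Indeed, if that time is revealed in advance, only the participant's status at that time matters.

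\section{The Information in a Trial}
\label{sec:info}

\subsection{Populations with the Same Dose--Response Curve}

Counting cases at dose $m$ estimates the average of $r_0(m,k,x)$ over $k$. The parameter $\psi$ instead depends on the values at $k=m$. Since cases do not reveal $k$, the dependence on $k$ can be seen only through the people who are \emph{missing} at closeout. They shift the distribution of closeout responses by an amount of order $p$, and a shift of that size takes order $p^{-2}$ observations to detect. The first theorem shows that no trial avoids this.

\begin{Theorem}
\label{thm:info}
Consider two populations with the same distributions of $(X,M_1)$ and $W$, the same $r_1$, and risks $r_0^{\pm}$ with $Wr_0^\pm\le b<1$. Suppose that $\Delta=r_0^+-r_0^-$ satisfies $\int\Delta(m,k,x)f_x(dk)=0$ for all $m$ and $x$. Then, for every trial, the Kullback--Leibler divergence between the two distributions of the data is at most
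\[
\frac{N}{2(1-b)}\;E\left[\sup_m\int\Delta(m,k,X)^2f_X(dk)\right].
\]
\end{Theorem}
The proof is in Supplement Section~\ref{S:info}. The theorem applies to any model that contains such a pair, whether it is parametric or not.

\subsection{Example}
\label{sec:example}

We use the numbers in Table~5 of \citet{Fay2022}. The levels $0,1,2$ occur with probabilities $0.1,0.4,0.5$. Relative to placebo, the risks at these levels are $1,0.40,0.15$ under passive immunization and $0.38,0.08,0.04$ under vaccination, so $\theta_T=0.09$. Take $W=0.01$, $\mu=1$ and no covariates, and let $r_1(m,k)$ be the listed vaccine risk at level $m$.

Table~\ref{tab:example} gives two populations that satisfy $Mon$ and reproduce all of these numbers. They differ only in which people the antibodies protect.

\begin{table}[ht]
\centering
\caption{Values of $r_0(m,k)$ in two populations with the same dose--response curve.}
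\label{tab:example}
\begin{tabular}{c|ccc|ccc|c}
 & \multicolumn{3}{c|}{Population $+$} & \multicolumn{3}{c|}{Population $-$} & Average\\
Dose $m$ & $k=0$ & $k=1$ & $k=2$ & $k=0$ & $k=1$ & $k=2$ & over $k$\\ \hline
0 & 1 & 1 & 1 & 1 & 1 & 1 & 1\\
1 & 0.32 & 0.52 & 0.32 & 0.48 & 0.28 & 0.48 & 0.40\\
2 & 0.05 & 0.05 & 0.25 & 0.25 & 0.25 & 0.05 & 0.15\\ \hline
$\theta_{I_a}$ & \multicolumn{3}{c|}{0.433} & \multicolumn{3}{c|}{0.237} &\\
$\lambda_a$ & \multicolumn{3}{c|}{35\%} & \multicolumn{3}{c|}{60\%} &
\end{tabular}
\end{table}

The supremum in Theorem~\ref{thm:info} is $0.04$, so the divergence is at most $2.03\times10^{-6}\,n$. A test with both error rates at most 5\% requires a divergence of at least $0.9\log19>2.649$. Hence \emph{every} trial that tells the two populations apart needs more than 1.3 million participants. With $n=30{,}000$, Pinsker's inequality shows that a test at the 5\% level has power below 23\%. These statements involve no approximation.

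\section{Minimax Accuracy for the Proportion Mediated}
\label{sec:minimax}

\subsection{Main Result}

A \emph{binning} $\kappa$ divides each $\cS_x$ into finitely many Borel bins $B_{xj}$ and assigns a dose $c_{xj}\in\cS_x$ to each bin. Write $\kappa_x(k)=c_{xj}$ for $k\in B_{xj}$, and $f_{xj}=f_x(B_{xj})$. Define
\[
D_x=\int d\{k,\kappa_x(k)\}f_x(dk),\qquad H_x=\sum_j\sqrt{f_{xj}(1-f_{xj})},
\]
and
\begin{equation}
\Psi(N)=\inf_\kappa\left\{E[D_X]+\sqrt{E[H_X^2]/N}\right\}.
\label{eq:Psi}
\end{equation}
Here $D_x$ bounds the bias from replacing a person's own response by the dose for that person's bin. The quantity $H_x^2$ measures how hard the bin is to guess. It is zero for a single bin and is at most the number of bins minus one. Thus (\ref{eq:Psi}) is a form of quantization with a penalty on the R\'enyi entropy of order $1/2$ \citep[compare][]{Kreitmeier}.

Let
\[
R_n=\inf\ \sup_{\cP}\ E|\hat\lambda_a-\lambda_a|,
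\]
where the infimum is over all trials with $n$ participants and all estimators. Both may depend on the distribution of $(X,M_1)$. Put $e_n=\min\{1,(np)^{-1/2}\}$ and $\bar d=E[d(M_0,M_1)]$.

\begin{Theorem}
\label{thm:main}
There are universal constants $C_1,C_2>0$ such that the following hold for all $n\ge2$, all $\cS$ and $d$, and all distributions of $(X,M_1)$ and $W$.
\begin{description}
\item[(i)] $R_n\ge C_1\{\bar d\,e_n+\Psi(N)\}$.
\item[(ii)] $R_n\le C_2\{e_n+\Psi(N)\}$, and the design of Section~\ref{sec:design} attains this bound.
\item[(iii)] If $X$ has $K$ values, the same design, run with no prior knowledge of the distribution of $(X,M_1)$, has error at most $C_2\sqrt{1+Kp}\,\{e_n+\Psi(N)\}$ throughout $\cP$.
\end{description}
The same statements hold for $\theta_{I_a}$.
\end{Theorem}
The proof is in Supplement Sections~\ref{S:bins}--\ref{S:upper}. The bounds match in the term $\Psi(N)$ for every distribution. They also match in the term $e_n$ unless $\bar d$ is small. In that case the model excludes a large antibody effect in advance, because $1-\theta_{I_a}\le2\bar d$. By (iii), a single design is optimal for all response distributions at once, as long as there are at most about $1/p$ strata.

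\subsection{Consequences}

Let $\Psi_0=E\left[\min_{m\in\cS_X}\int d(m,k)f_X(dk)\right]$ be the error of the best baseline prediction of the response. We write $\asymp$ for equality up to constant factors.

\begin{Corollary}
\label{cor}
\begin{description}
\item[(i)] We have $\frac14\Psi_0\min(1,N^{-1/2})\le\Psi(N)\le\Psi_0$. Fix a distribution in which $M_1$ is not a function of $X$, and let the distribution of $W$ vary with $n$. Then $R_n\to0$ if and only if $N\to\infty$.
\item[(ii)] For finite $\cS$, the discrete metric and no covariates, with $f_k=\Pr[M_1=k]$,
\[
\Psi(N)\asymp\sum_k(1-f_k)\min\left\{f_k,\sqrt{f_k/N}\right\}.
\]
\item[(iii)] Let $d(m,m')=\min(1,L|m-m'|^s)$. Suppose that each $f_x$ is supported on an interval of length $\zeta$ in $\cS_x$ and has density at most $b_0/\zeta$, and that $\gamma=L\zeta^s\le1$. Then, with constants depending only on $b_0$ and $s$,
\[
\Psi(N)\asymp\min\left\{\gamma,\ \gamma^{1/(2s+1)}N^{-s/(2s+1)}\right\}.
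\]
\end{description}
\end{Corollary}
The proof is in Supplement Section~\ref{S:cor}.

By (i), while $N$ is of order one, no trial improves by more than a constant factor on infusing each person with their predicted response and counting cases. The sum in (ii) is the order of the total variation error in estimating the distribution of $M_1$ from $N$ serum samples \citep{Berend2013}. In (iii), take a Lipschitz dose--response curve and no exposure records. An error of $\epsilon$, with $\epsilon$ small relative to $\gamma$, then requires $\gamma/(p^2\epsilon^3)$ participants for the cross-world term. An efficacy trial needs only $1/(p\epsilon^2)$.

The identity
\[
N=np\;E[W\mid Z=1]
\]
shows how to do better. The effective sample size is the expected number of exposures multiplied by the average exposure probability among the exposed. It is comparable to $np$ exactly when a fixed share of exposures occur in recognizable settings of high risk. For example, suppose the attack rate is 1\%, and half of the cases arise in the 2\% of participants with a recorded contact that carries a 25\% risk. Using the record multiplies $N$ by about 13.

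\section{An Optimal Design}
\label{sec:design}

\subsection{Arms and Estimator}

In the first stage we vaccinate $n_1$ participants ($A=1$). Let $\tilde f_x$ be a working version of $f_x$. If $f_x$ is known we use it. Otherwise we use the empirical distribution of the first-stage responses in stratum $x$, or a point mass at $m_0(x)$ if that stratum is empty.

In the second stage we enroll $n_2=n-n_1$ participants and record their covariates. We then fix a binning and dose probabilities $g_{xj}>0$ that sum to one over $j$. Each participant is independently randomized, with probabilities $q_0,q_2,q_3$, to one of three arms:
\begin{description}
\item[$A=0$:] placebo;
\item[$A=2$:] passive immunization at dose $c_{xj}$ with probability $\tilde f_{xj}=\tilde f_x(B_{xj})$;
\item[$A=3$:] passive immunization at dose $c_{xj}$ with probability $g_{xj}$, followed by closeout vaccination.
\end{description}
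Doses only add antibodies, and $W$ is needed only for the analysis. A participant in arm 3 who was given dose $c_{xj}$ contributes the observable score
\[
U=\frac{W(1-Y)\left(\tilde f_{xj}-1\{M_1\in B_{xj}\}\right)}{g_{xj}}.
\]
With $\Pn$ denoting the second-stage average, put
\[
\hat\psi=\Pn\left[\frac{1\{A=2\}\,Y}{q_2\,p}+\frac{1\{A=3\}\,U}{q_3\,E[W^2]}\right],\qquad
\hat\mu=\Pn\left[\frac{1\{A=0\}\,Y}{q_0\,p}\right].
\]
Let $\hat\nu$ be the first-stage attack rate divided by $p$. We truncate $\hat\psi$ and $\hat\nu$ to $[0,1]$ and $\hat\mu$ to $[1/2,1]$, and set $\hat\theta_{I_a}=\hat\psi/\hat\mu$ and $\hat\theta_T=\hat\nu/\hat\mu$. To form $\hat\lambda_a$, we first truncate these ratios to $[0.05,1]$ and $[0.05,0.5]$, respectively.

Fix a stratum and drop $x$ from the notation. Both $\tilde f_j$ and $1\{M_1\in B_j\}$ sum to one over $j$, so the terms of first order in $W$ cancel:
\begin{align}
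E[U\mid A=3]&=\sum_jE\left[W\{1-Wr_0(c_j,M_1)\}\left(\tilde f_j-1\{M_1\in B_j\}\right)\right]\nonumber\\
&=E[W^2]\Big\{E[r_0\{\kappa(M_1),M_1\}]-\sum_j\tilde f_jE[r_0(c_j,M_1)]\Big\}.
\label{eq:mean}
\end{align}
Also $E[Y\mid A=2]=p\sum_j\tilde f_jE[r_0(c_j,M_1)]$. Before truncation, the stratum mean of the summand in $\hat\psi$ is therefore $E[r_0\{\kappa(M_1),M_1\}]$, even if $\tilde f$ is wrong.

When $\tilde f=f$, arm 2 estimates what cross-world independence would give, and arm 3 estimates the correction. The noise in the correction is controlled by
\begin{equation}
E[U^2\mid A=3]\le E[W^2]\,v,\qquad v=\sum_j\frac{E\left(1\{M_1\in B_j\}-\tilde f_j\right)^2}{g_j}.
\label{eq:var}
\end{equation}
Apart from truncation, multiplying $W$ by a constant leaves the estimated ratios unchanged, so the analysis needs only relative exposure risks.

\subsection{Choosing the Doses}
\label{sec:doses}

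For a distribution $f$ on $\cS_x$ and $t>0$, let $M,M'$ be independent draws from $f$. Define $\rho(m)$, for $m\in\cS$, and $\phi_f(t)$ by
\[
E\left[\{\rho(m)-d(m,M)\}_+^2\right]=t^2,\qquad \phi_f(t)=E\left[\min\{\rho(M),d(M,M')\}\right].
\]
The radius $\rho(m)$ is small where responses are concentrated. We choose doses by adapting the greedy facility location rule of \citet{Mettu2003}.
\begin{enumerate}
\item Let $c_0$ minimize $E[\min\{\rho(M),d(M,c)\}]$ over $c\in\cS_x$.
\item Among the levels $m\in\cS_x$ at distance at least $2\rho(m)$ from every dose chosen so far, add one with the smallest $\rho(m)$. Repeat until no such level remains.
\item Put each level in the bin of its nearest dose. Set $g_0=1/2$, and share the other half among $j\ge1$ in proportion to $\sqrt{f(B_j)}$. If $c_0$ is the only dose, set $g_0=1$.
\end{enumerate}
Ties go to the smallest level.

In stratum $x$ we apply this rule to $\tilde f_x$ with $t=t_x$, where
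\begin{equation}
\phi_{\tilde f_x}(t_x)=\Lambda t_x^2,\qquad \Pn[t_X^2]=1/N.
\label{eq:tuning}
\end{equation}
The second equation determines the common constant $\Lambda>0$. If $\tilde f_x$ is a point mass, we use a single bin with that dose and set $t_x=\phi_{\tilde f_x}(t_x)=0$. If this happens in every enrolled stratum, (\ref{eq:tuning}) is not needed. Theorem~\ref{thm:main} uses this design with $n_1=\lfloor n/2\rfloor$ and $q_0=q_2=q_3=1/3$.

\subsection{The Exact Efficiency Bound}

For discrete levels we can find the best constant. The result also shows that the effective sample size $N$ is not an artifact of unusual worst cases, since the bound holds near every interior population.

Let $\cS$ and the support of $X$ be finite, and let $d$ be the discrete metric. Put
\[
\sigma^2=E\Bigg[\Bigg(\sum_m\sqrt{f_X(m)\{1-f_X(m)\}}\Bigg)^2\Bigg].
\]
Call a population in $\cP$ \emph{interior} if $0<r_1<r_0<1$ and $r_0$ is strictly decreasing in $m$.

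\begin{Theorem}
\label{thm:exact}
Fix the distribution of $(X,M_1)$, with $\sigma>0$. Let $n\to\infty$ with $N\to\infty$ and $W\le\bar w\to0$. For $\epsilon>0$, let $\cP_\epsilon$ contain the populations in $\cP$ whose $r_0$ is within $\epsilon$ of that of a given interior population. Then
\[
N\,\inf\,\sup_{\cP_\epsilon}\ \mu^2E\left[(\hat\theta_{I_a}-\theta_{I_a})^2\right]\longrightarrow\sigma^2,
\]
where the infimum is over all trials and estimators. The limit is attained uniformly over $\cP$, without knowledge of $f_x$, by the design above with one bin for each level, $\eta=\bar w^{1/2}$, $n_1=\lceil\eta n\rceil$, $q_0=q_2=\eta$, and
\[
g_{xm}\propto\sqrt{\tilde f_x(m)\{1-\tilde f_x(m)\}}+\eta.
\]
\end{Theorem}
The proof is in Supplement Section~\ref{S:exact}. The dose rule is a Neyman allocation. The theorem says that no adaptation, and no other use of vaccination and infusion, does better. In the limit almost all participants belong in the closeout arm.

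By the delta method, the corresponding standard error for $\lambda_a$ is about
\[
\frac{\sigma}{\sqrt N\,\psi\,|\log\theta_T|}.
\]
For the response distribution in Section~\ref{sec:example}, $\sigma=1.29$, and the three doses should be given in proportions of about 23\%, 38\% and 39\%. At the value $\theta_{I_a}=0.335$ implied by independence, the standard error is about $160/\sqrt n$. A standard error of five percentage points then takes about ten million participants.

\section{Discussion}

Passive immunization with closeout vaccination removes the need for cross-world independence, and we have determined what this costs. For a rare disease, with no exposure records and an imperfectly predictable response, the cost is beyond any ordinary efficacy trial, and no trial in our class avoids it. In such a trial, a precise estimate of $\lambda_a$ must owe its precision to further assumptions.

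The results also indicate where the experiment is worth doing. Doubling the attack rate raises $N$ as much as quadrupling enrollment, which favors high-transmission settings and long follow-up. Exposure records that add little to an efficacy analysis can add a great deal here. Baseline predictors reduce $\Psi$ continuously, down to zero for a marker that determines the response, as in \citet{Nabi2026}. Pre-existing antibodies need no separate theory, because they enter as a covariate.

There are limitations. The upper bounds rely on the equivalence of infused and induced antibodies and on the validity of the closeout response. The latter is doubtful when exposure without disease primes the immune system. When $W$ varies, they also rely on the exposure model. The lower bounds hold even when all of these assumptions are true. Theorem~\ref{thm:main} gives orders of magnitude, and we have exact constants only in the setting of Theorem~\ref{thm:exact}. Smoother dose--response curves may allow better exponents than Corollary~\ref{cor}(iii), although Theorem~\ref{thm:info} still applies to them. We have not treated repeated exposures, transmission between participants, or the subtracting indirect effect, whose direct measurement would require removing antibodies from vaccinees.

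\begin{thebibliography}{99}

\bibitem[Imai et~al.(2010)]{Imai2010} K. Imai, L. Keele and T. Yamamoto. Identification, inference and sensitivity analysis for causal mediation effects. \emph{Statistical Science}, 25:51--71, 2010.

\bibitem[Gilbert et~al.(2022)]{Gilbert2022} P. B. Gilbert et al. Immune correlates analysis of the mRNA-1273 COVID-19 vaccine efficacy clinical trial. \emph{Science}, 375:43--50, 2022.

\bibitem[Fay and Follmann(2022)]{Fay2022} M. P. Fay and D. A. Follmann. Mediation analyses for the effect of antibodies in vaccination. arXiv:2208.06465, 2022.

\bibitem[Follmann(2006)]{Follmann2006} D. Follmann. Augmented designs to assess immune response in vaccine trials. \emph{Biometrics}, 62:1161--1169, 2006.

\bibitem[Huang et~al.(2013)]{Huang2013} Y. Huang, P. B. Gilbert and J. Wolfson. Design and estimation for evaluating principal surrogate markers in vaccine trials. \emph{Biometrics}, 69:301--309, 2013.

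\bibitem[Luedtke and Wu(2017)]{Luedtke} A. Luedtke and J. Wu. Efficient principally stratified treatment effect estimation in crossover studies with absorbent binary endpoints. arXiv:1712.05835, 2017.

\bibitem[Imai et~al.(2013)]{Imai2013} K. Imai, D. Tingley and T. Yamamoto. Experimental designs for identifying causal mechanisms. \emph{Journal of the Royal Statistical Society A}, 176:5--51, 2013.

\bibitem[Nabi and Benkeser(2026)]{Nabi2026} R. Nabi and D. Benkeser. Formulating cross-world mediation estimands through single-world mixtures. arXiv:2609.27075, 2026.

\bibitem[Miles et~al.(2017)]{Miles2017} C. H. Miles, P. Kanki, S. Meloni and E. J. Tchetgen Tchetgen. On partial identification of the natural indirect effect. \emph{Journal of Causal Inference}, 5(2), 2017.

\bibitem[Tchetgen Tchetgen and Shpitser(2012)]{Tchetgen2012} E. J. Tchetgen Tchetgen and I. Shpitser. Semiparametric theory for causal mediation analysis. \emph{Annals of Statistics}, 40:1816--1845, 2012.

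\bibitem[Robins and Greenland(1992)]{Robins1992} J. M. Robins and S. Greenland. Identifiability and exchangeability for direct and indirect effects. \emph{Epidemiology}, 3:143--155, 1992.

\bibitem[Kreitmeier and Linder(2010)]{Kreitmeier} W. Kreitmeier and T. Linder. High-resolution scalar quantization with R\'enyi entropy constraint. arXiv:1008.1744, 2010.

\bibitem[Berend and Kontorovich(2013)]{Berend2013} D. Berend and A. Kontorovich. A sharp estimate of the binomial mean absolute deviation with applications. \emph{Statistics and Probability Letters}, 83:1254--1259, 2013.

\bibitem[Mettu and Plaxton(2003)]{Mettu2003} R. R. Mettu and C. G. Plaxton. The online median problem. \emph{SIAM Journal on Computing}, 32:816--832, 2003.

\bibitem[Donoho and Liu(1991)]{Donoho1991} D. L. Donoho and R. C. Liu. Geometrizing rates of convergence, III. \emph{Annals of Statistics}, 19:668--701, 1991.

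\bibitem[Tsybakov(2009)]{Tsybakov} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[Gill and Levit(1995)]{Gill1995} R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79, 1995.

\end{thebibliography}

\clearpage
\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Throughout, $C$ denotes a universal constant, and ``Lipschitz'' refers to the metric $d$. To construct a population it is enough to give functions $0\le r_1\le r_0\le1$ that are nonincreasing in $m$. Setting $Y^*_{am}=1\{\xi\le r_a(m,M_1,X)\}$, with $\xi$ an independent uniform variable, then produces these risks and satisfies $Mon$.

\section{Proof of Theorem \ref{thm:info}}
\label{S:info}

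Condition on all $(X_i,W_i)$ and on the investigator's random numbers. These have the same distribution in both populations. The trial then reveals one observation at a time, and each choice of participant and treatment is a function of the earlier observations. By the chain rule, the divergence is the expected sum of the conditional divergences of the observations. The potential responses of a participant who has not yet been treated are conditionally independent of the past.

A vaccinated participant contributes zero, since $f_x$ and $r_1$ are common to both populations. Consider an unvaccinated participant at dose $m$. The probability of disease is $W\int r_0^\pm(m,k,x)f_x(dk)$, which is the same in both populations. Otherwise we observe $M_1=k$, with subdensity $y^\pm(k)=1-Wr_0^\pm(m,k,x)$ relative to $f_x$. Taylor's theorem gives, for $y,z>0$,
\begin{equation}
y\log(y/z)-y+z\le\frac{(y-z)^2}{2\min(y,z)}.
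\label{eq:taylor}
\end{equation}
Since $y^+$ and $y^-$ have the same integral and are at least $1-b$, this participant contributes
\[
\int y^+\log(y^+/y^-)\,df_x\le\frac{W^2}{2(1-b)}\sup_m\int\Delta(m,k,x)^2f_x(dk).
\]
The bound does not depend on the investigator's choices. Summing over participants and using the independence of $W$ and $X$ proves the theorem.

\section{A Lemma on Binning}
\label{S:bins}

The radius $\rho$ produces both a good binning and a pair of populations that are hard to distinguish. Matching a linear estimator with a hardest pair is the method of \citet{Donoho1991}. Part (d) below adapts the argument of \citet{Mettu2003} to a square-root cost for each bin.

\begin{Lemma}
\label{lem}
Let $f$ be a distribution on $\cS_x$ and let $t>0$. Define $\rho$, $\phi=\phi_f(t)$, $M$ and $M'$ as in Section~\ref{sec:doses}.
\begin{description}
\item[(a)] The function $\rho$ is well defined, 1-Lipschitz and at least $t$. If $f$ is not a point mass, then $t\mapsto\phi_f(t)/t^2$ is continuous and decreases strictly from $\infty$ to $0$.
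\item[(b)] Put $h(k)=\min\{\rho(k),1\}/2$ and
\[
\tau(m,k)=\{h(k)-d(m,k)\}_+,\qquad \delta(m,k)=\tau(m,k)-E[\tau(m,M)].
\]
Then $E[\delta(m,M)]=0$ and $E[\delta(m,M)^2]\le t^2/4$ for every $m$, and $E[\delta(M,M)]\ge\phi/2$.
\item[(c)] Every binning satisfies $\phi\le4D+tH$, where $D$ and $H$ are computed under $f$.
\item[(d)] The greedy rule terminates. The function $\ell(k)=\min\{\rho(k),d(k,c_0)\}$ is 1-Lipschitz, and $E[\ell(M)]\le\phi$. For $k\in B_j$ we have $d(k,c_j)\le2\ell(k)$. If $j\ge1$, we also have
\[
\rho(c_j)\le3\ell(k)\quad\mbox{and}\quad t\le\rho(c_j)\sqrt{f(B_j)}.
\]
Consequently $D\le2\phi$, $\ t\sum_{j\ge1}\sqrt{f(B_j)}\le3\phi$, and $tH\le6\phi$.
\end{description}
\end{Lemma}

\noindent\emph{Proof of (a).} Let $G(m,u)=\|\{u-d(m,M)\}_+\|_2$. As a function of $u\ge0$, it is continuous, convex, unbounded, at most $u$, and strictly increasing where it is positive. So $G(m,\rho)=t$ has a unique solution, which is at least $t$ and is concave in $t$. The triangle inequality gives $G\{m',u+d(m,m')\}\ge G(m,u)$, so $\rho$ is 1-Lipschitz.

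It follows that $\phi_f$ is concave and nonnegative on $(0,\infty)$. Hence it is continuous and $\phi_f(t)/t$ is nonincreasing. Also $\phi_f\le1$, and $\phi_f>0$ unless $f$ is a point mass. These facts give the last claim.

\medskip\noindent\emph{Proof of (b).} Since $h(k)\le\{\rho(m)+d(m,k)\}/2$, we have $\tau(m,k)\le\{\rho(m)-d(m,k)\}_+/2$. Thus $E[\tau(m,M)^2]\le t^2/4$, and centering can only reduce this second moment. Finally, because $d\le1$,
\[
E[\delta(M,M)]=E[h(M)-\tau(M',M)]=E[\min\{h(M),d(M,M')\}]\ge\phi/2.
\]

\noindent\emph{Proof of (c).} The function $\delta$ is 2-Lipschitz in its first argument. By (b) and the Cauchy--Schwarz inequality,
\[
\frac{\phi}{2}\le2D+\sum_jE\left[\delta(c_j,M)\left(1\{M\in B_j\}-f(B_j)\right)\right]\le2D+\frac{tH}{2}.
\]

\noindent\emph{Proof of (d).} The average of $E[\min\{\rho(M),d(M,c)\}]$ over $c\sim f$ is $\phi$, so the minimizer $c_0$ gives $E[\ell(M)]\le\phi$. The function $\ell$ is a minimum of two 1-Lipschitz functions. At each step the set of eligible levels is compact, so a minimizer of $\rho$ exists if that set is nonempty. The doses are at least $2t$ apart, so the rule terminates by compactness.

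At termination, every $k\in\cS_x$ is within $2\rho(k)$ of some dose. For $k\in B_j$ the dose $c_j$ is a nearest one, so
\[
d(k,c_j)\le\min\{2\rho(k),d(k,c_0)\}\le2\ell(k).
\]

The eligible set shrinks at each step, so $\rho(c_1)\le\rho(c_2)\le\cdots$. Therefore $d(c_i,c_j)\ge2\rho(c_j)$ whenever $j\ge1$ and $i\ne j$. Fix $j\ge1$. The bin $B_j$ then contains every $k\in\cS_x$ with $d(k,c_j)<\rho(c_j)$. By the definition of $\rho$, this gives $t^2\le\rho(c_j)^2f(B_j)$. For $k\in B_j$,
\[
\rho(c_j)\le\rho(k)+d(k,c_j)\le3\rho(k),\qquad 2\rho(c_j)\le d(c_j,c_0)\le2d(k,c_0),
\]
so $\rho(c_j)\le3\ell(k)$.

It follows that $D\le2E[\ell(M)]\le2\phi$ and
\[
t\sum_{j\ge1}\sqrt{f(B_j)}\le\sum_{j\ge1}\rho(c_j)f(B_j)\le3E[\ell(M)]\le3\phi.
\]
The term $j=0$ in $H$ is at most $\sqrt{1-f(B_0)}\le\sum_{j\ge1}\sqrt{f(B_j)}$. Hence $tH\le6\phi$. \hfill$\square$

\medskip
By (a), in each stratum that is not a point mass, the equation $\phi(t_x)=\Lambda t_x^2$ has a unique positive solution. The solution is continuous and decreasing in $\Lambda$, is at most $\Lambda^{-1/2}$, and tends to infinity as $\Lambda\to0$. By dominated and monotone convergence, (\ref{eq:tuning}) therefore has a solution under any distribution of $X$ that gives weight to such a stratum.

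\section{Proof of Theorem \ref{thm:main}(i)}
\label{S:lower}

We use Le Cam's two-point bound with Pinsker's inequality \citep[Chapter 2]{Tsybakov}. If two populations have parameters that differ by $\epsilon$, and their data have divergence at most $1/2$, then every estimator has mean absolute error at least $\epsilon/4$ in one of them.

In both pairs below we take $r_1=1/10$ and $1/2\le r_0^\pm\le3/4$, with the same $\mu$ in the two populations. Thus $Range$ holds and $\theta_T$ is common to them. Since $\mu\le1$, $\theta_{I_a}\le1$ and $|\log\theta_T|\le\log20$, a difference of $\epsilon$ in $\psi$ gives a difference of at least $\epsilon$ in $\theta_{I_a}$ and at least $\epsilon/\log20$ in $\lambda_a$.

\medskip\noindent\emph{The term $\Psi(N)$.} If every $f_x$ is a point mass, then $\Psi(N)=0$. Otherwise, solve (\ref{eq:tuning}) using the true $f_x$ and the true distribution of $X$. Put $F=E[\phi_{f_X}(t_X)]=\Lambda/N$. By Lemma~\ref{lem}(d), the greedy binning has $D_x\le2\phi_{f_x}(t_x)$ and $H_x\le6\Lambda t_x$. Therefore
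\begin{equation}
\Psi(N)\le2F+6\Lambda/N=8F.
\label{eq:8F}
\end{equation}

In stratum $x$, take $h$, $\tau$ and $\delta$ from Lemma~\ref{lem}(b) with $t=t_x$, and set them to zero if $t_x=0$. To respect $Mon$, we write $\tau$ as a difference of monotone functions:
\[
\alpha(m,k)=\tau\{\max(m,k),k\},\qquad \beta(m,k)=h(k)-\tau\{\min(m,k),k\}.
\]
Then $\alpha-\beta=\tau$, and both functions take values in $[0,1/2]$. Because $d$ respects order, both are nonincreasing and 1-Lipschitz in $m$. The same is true of their averages $\bar\alpha(m)$ and $\bar\beta(m)$ over $k\sim f_x$. Define
\[
r_0^+=\frac12+\frac{\alpha(m,k)+\bar\beta(m)}{4},\qquad r_0^-=\frac12+\frac{\beta(m,k)+\bar\alpha(m)}{4}.
\]
Both lie in $[1/2,3/4]$ and satisfy $Mon$ and $Lip$. Their difference is $\delta/4$, which has mean zero over $k$ at every dose. In particular they have the same $\mu$.

By Lemma~\ref{lem}(b) and Theorem~\ref{thm:info} with $b=3/4$, the divergence in any trial is at most $2N\,E[t_X^2]/64=1/32$. The same lemma gives $\psi^+-\psi^-\ge F/8$, which is at least $\Psi(N)/64$ by (\ref{eq:8F}). The two-point bound gives the term $\Psi(N)$.

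\medskip\noindent\emph{The term $\bar d\,e_n$.} Put $\epsilon=e_n/4$, and take
\[
r_0^+=\frac34,\qquad r_0^-=\frac34-\epsilon\,d[m_0(x),\max\{m,m_0(x)\}].
\]
Both populations belong to $\cP$, both have $\mu=3/4$, and $\psi^+-\psi^-=\epsilon\bar d$. Neither risk depends on $k$, so the closeout response has distribution $f_x$ in both. By (\ref{eq:taylor}), an unvaccinated participant with $W>0$ contributes at most
\[
\tfrac12W^2\epsilon^2(2/W+4)\le3W\epsilon^2
\]
to the divergence, and any other participant contributes zero. By the chain rule, the total is at most $3np\epsilon^2\le3/16$. The two-point bound gives the term $\bar d\,e_n$.

The larger of the two lower bounds is at least their average, which proves (i).

\section{Proof of Theorem \ref{thm:main}(ii) and (iii)}
\label{S:upper}

The estimators are bounded, so we may assume $np\ge1$. Truncation does not increase the errors of $\hat\psi$, $\hat\mu$ and $\hat\nu$. After truncation,
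\begin{equation}
\mu\,|\hat\theta_{I_a}-\theta_{I_a}|\le|\hat\psi-\psi|+2|\hat\mu-\mu|,
\label{eq:ratio}
\end{equation}
and likewise for $\hat\theta_T$. By $Mon$ and $Range$, $(\theta_{I_a},\theta_T)$ lies in $[0.05,1]\times[0.05,0.5]$, and the ratio of logarithms has bounded derivatives on that rectangle. Before truncation, $\hat\mu$ and $\hat\nu$ are unbiased with variances at most $C/(np)$. It therefore suffices to bound the error of the untruncated $\hat\psi$.

\medskip\noindent\emph{Step 1: an arbitrary working distribution.} Condition on the first stage and on the second-stage covariates, so that the design is fixed. Write $\tilde\phi_x=\phi_{\tilde f_x}(t_x)$, and define
\[
\omega_x=\sup\left\{\left|\int u\,d(f_x-\tilde f_x)\right|:\ u\mbox{ is 1-Lipschitz}\right\},\qquad
F=\Pn[\tilde\phi_X],\qquad \Omega=\Pn[\omega_X].
\]

Consider a stratum with $t=t_x>0$, and apply Lemma~\ref{lem}(d) to $\tilde f_x$. The resulting $\ell$ satisfies $\int\ell\,d\tilde f_x\le\tilde\phi_x$, and hence $\int\ell\,df_x\le\tilde\phi_x+\omega_x$. So, under the true distribution, the chosen binning has
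\begin{equation}
D_x\le2(\tilde\phi_x+\omega_x).
\label{eq:D}
\end{equation}

Next we bound $v_x$ in (\ref{eq:var}). It is zero if there is only one bin. Otherwise, the numerator of its $j$th term is at most $f_j+\tilde f_j$. Passing to the complement of $B_0$ shows that the numerator for $j=0$ is also at most $\sum_{j\ge1}(f_j+\tilde f_j)$. Since $g_0=1/2\ge g_j$ for $j\ge1$,
\[
v_x\le2\sum_{j\ge1}\frac{f_j+\tilde f_j}{g_j}
=4\Bigg(\sum_{j\ge1}\sqrt{\tilde f_j}\Bigg)\sum_{j\ge1}\frac{f_j+\tilde f_j}{\sqrt{\tilde f_j}}.
\]
By Lemma~\ref{lem}(d), the first sum is at most $3\tilde\phi_x/t$, and $\tilde f_j^{-1/2}\le\rho(c_j)/t\le3\ell(k)/t$ for every $k\in B_j$. Therefore
\begin{equation}
v_x\le4\cdot\frac{3\tilde\phi_x}{t}\cdot\frac{3(2\tilde\phi_x+\omega_x)}{t}=36\Lambda(2\tilde\phi_x+\omega_x).
\label{eq:v}
\end{equation}
If $\tilde f_x$ is a point mass, then $v_x=0$ and $D_x\le\omega_x$, so (\ref{eq:D}) and (\ref{eq:v}) still hold. By (\ref{eq:tuning}), $\Lambda/N=F$. Thus
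\[
\Pn[D_X]\le2(F+\Omega),\qquad \Pn[v_X]/N\le72(F+\Omega)^2.
\]
These inequalities also hold when every enrolled stratum is a point mass, since then $\Pn[v_X]=0$.

Put $\psi(x)=\int r_0(k,k,x)f_x(dk)$. By (\ref{eq:mean}) and $Lip$, the conditional mean of $\hat\psi$ is within $\Pn[D_X]$ of $\Pn[\psi(X)]$. The summands are conditionally independent and $n_2\ge n/2$. So by (\ref{eq:var}), the conditional variance is at most
\[
\frac{6}{np}+\frac{6\,\Pn[v_X]}{N}.
\]
Finally, $E|\Pn[\psi(X)]-\psi|\le n_2^{-1/2}$. Altogether,
\begin{equation}
E|\hat\psi-\psi|\le C\left\{(np)^{-1/2}+E[F]+E[\Omega]\right\}.
\label{eq:general}
\end{equation}

\medskip\noindent\emph{Step 2: bounding $F$.} Fix any nonrandom binning. From now on, $D_x$ and $H_x$ refer to this binning under $f_x$, and $\tilde D_x$ and $\tilde H_x$ to this binning under $\tilde f_x$. When $\tilde f_x$ is estimated and stratum $x$ is empty in the first stage, set $\tilde D_x=\tilde H_x=0$; in that case $\tilde\phi_x=0$. Lemma~\ref{lem}(c), the Cauchy--Schwarz inequality and (\ref{eq:tuning}) give
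\[
F\le4\,\Pn[\tilde D_X]+\sqrt{\Pn[\tilde H_X^2]/N}.
\]
Whether $\tilde f_x$ is the true or the empirical distribution, $E[\tilde D_x]\le D_x$. Also $E[\tilde f_{xj}(1-\tilde f_{xj})]\le f_{xj}(1-f_{xj})$, so Minkowski's inequality gives $E[\tilde H_x^2]\le H_x^2$. The two stages are independent. Applying Jensen's inequality and then taking the infimum over binnings, we obtain
\[
E[F]\le4\Psi(N).
\]
When $f_x$ is known, $\Omega=0$, and (\ref{eq:general}) proves (ii).

\medskip\noindent\emph{Step 3: bounding $\Omega$.} Let $P_x=\Pr[X=x]$, and let $n_x$ be the number of first-stage participants in stratum $x$. A 1-Lipschitz function varies by at most one, so $\omega_x\le1$. If $n_x\ge1$, replacing such a function $u(k)$ by $u\{\kappa_x(k)\}$ gives
\[
\omega_x\le D_x+\tilde D_x+\sum_j|\tilde f_{xj}-f_{xj}|,
\qquad\mbox{so}\qquad E[\omega_x\mid n_x]\le2D_x+\frac{H_x}{\sqrt{n_x}}.
\]
For a binomial count, $E[n_x^{-1};\,n_x\ge1]\le E[2/(n_x+1)]\le2/(n_1P_x)$. The empty strata contribute at most
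\[
\sum_xP_x(1-P_x)^{n_1}\le\min(1,K/n_1)\le\sqrt{K/n_1}.
\]
By the Cauchy--Schwarz inequality,
\[
E[\Omega]\le2E[D_X]+\sqrt{2K\,E[H_X^2]/n_1}+\sqrt{K/n_1}.
\]
Now $n_1\ge n/3$, and $K/n=Kp/(np)\le Kp/N$. Taking the infimum over binnings gives
\[
E[\Omega]\le C\sqrt{1+Kp}\,\left\{\Psi(N)+(np)^{-1/2}\right\}.
\]
Together with (\ref{eq:general}), this proves (iii).

\section{Proof of Corollary \ref{cor}}
\label{S:cor}

Lemma~\ref{lem}(c), with $t=N^{-1/2}$ in every stratum, gives
\begin{equation}
\Psi(N)\ge\tfrac14E\left[\phi_{f_X}(N^{-1/2})\right].
\label{eq:quarter}
\end{equation}
For a binning with $J$ bins, the Cauchy--Schwarz inequality gives $H_x^2\le J-1$.

(i) Using one bin in each stratum shows that $\Psi(N)\le\Psi_0$. Since $\rho\ge t$ and $d\le1$, we have $\phi_f(t)\ge\min(1,t)E[d(M,M')]$. The lower bound now follows from (\ref{eq:quarter}). If $M_1$ is not a function of $X$, then $\Psi_0>0$, so by Theorem~\ref{thm:main}(i), $R_n\to0$ forces $N\to\infty$. Conversely, compactness gives binnings with arbitrarily small $D_x$ and a number of bins that is bounded uniformly in $x$. Hence $\Psi(N)\to0$ as $N\to\infty$. Since $np\ge N$, Theorem~\ref{thm:main}(ii) gives $R_n\to0$.

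(ii) Without covariates, (\ref{eq:8F}) and (\ref{eq:quarter}) show that $\Psi(N)\asymp\phi_f(N^{-1/2})$. For the discrete metric, $\min\{\rho(k),1\}=\min(1,t/\sqrt{f_k})$. Therefore
\[
\phi_f(t)=\sum_kf_k(1-f_k)\min(1,t/\sqrt{f_k}),
\]
which is the stated sum when $t=N^{-1/2}$.

(iii) Dividing each supporting interval into $J$ equal bins gives $\Psi(N)\le\gamma J^{-s}+\sqrt{(J-1)/N}$. The choice $J=\lceil(N\gamma^2)^{1/(2s+1)}\rceil$ proves the upper bound.

For the lower bound, the density bound gives $\Pr[d(m,M)<u]\le2b_0(u/\gamma)^{1/s}$ for all $m$ and $u\le1$. It follows that
\[
\rho(m)\ge\min\left[1,\ \{t^2\gamma^{1/s}/(2b_0)\}^{s/(2s+1)}\right],
\]
and that $d(M,M')\ge\gamma(4b_0)^{-s}$ with probability at least $1/2$. Substituting these bounds in (\ref{eq:quarter}) completes the proof.

\section{Proof of Theorem \ref{thm:exact}}
\label{S:exact}

Write $s_{xm}=\sqrt{f_x(m)\{1-f_x(m)\}}$ and $H_x=\sum_ms_{xm}$, so that $\sigma^2=E[H_X^2]$.

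\medskip\noindent\emph{Lower bound.} Define
\[
\delta(m,k,x)=H_x\,\frac{1\{k=m\}-f_x(m)}{s_{xm}},
\]
with $\delta=0$ when $s_{xm}=0$. Over $k\sim f_x$, this function has mean zero and second moment at most $H_x^2$. Also $E[\delta(M_1,M_1,X)]=\sigma^2$.

Starting from the given interior population, replace $r_0$ by $r_0+u\delta$ and keep $r_1$. There is a fixed $b>0$ such that these populations lie in $\cP_\epsilon$ for $|u|\le b$. Along this path $\mu$ is constant and $\psi(u)=\psi(0)+u\sigma^2$.

Fix any trial. Given all $(X_i,W_i)$ and the investigator's random numbers, the sample space is finite and the likelihood is smooth in $u$. The score is a sum of martingale differences, one for each observation. A vaccinated participant contributes no Fisher information. For an unvaccinated participant at dose $m$, the probability of disease does not depend on $u$, so the conditional information is
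\[
\sum_k\frac{f_x(k)\,W^2\,\delta(m,k,x)^2}{1-W(r_0+u\delta)(m,k,x)}\le\frac{W^2H_x^2}{1-\bar w}.
\]
The total information is therefore at most $N\sigma^2/(1-\bar w)$.

The van Trees inequality \citep{Gill1995} bounds the Bayes risk for estimating $u$ from below by the reciprocal of the sum of the average information and the prior information. The prior density $b^{-1}\cos^2\{\pi u/(2b)\}$ on $[-b,b]$ has information $\pi^2/b^2$. Hence every estimator satisfies
\[
\sup_{|u|\le b}\mu^2E\left[(\hat\theta_{I_a}-\theta_{I_a})^2\right]\ge\frac{\sigma^4}{N\sigma^2/(1-\bar w)+\pi^2/b^2}.
\]
Multiplied by $N$, the right side tends to $\sigma^2$.

\medskip\noindent\emph{Upper bound.} Each level is its own bin and its own dose. Given the first stage, the untruncated $\hat\psi$ is an average of independent, identically distributed terms, and by (\ref{eq:mean}) their mean is $\psi$. Since $E[W^2]\le\bar wp=\eta^2p$, (\ref{eq:var}) gives
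\[
N\,E[(\hat\psi-\psi)^2]\le\frac{n}{n_2}\left\{\eta+\frac{E[v_X]}{1-2\eta}\right\},\qquad
N\,E[(\hat\mu-\mu)^2]\le\frac{n}{n_2}\,\eta.
\]
We have $n/n_2\to1$ and $\eta\to0$. By (\ref{eq:ratio}) and Minkowski's inequality, it remains to show that $E[v_x]\to H_x^2$ for each $x$.

Let $\tilde s_{xm}$ be $s_{xm}$ computed from $\tilde f_x$. Then
\[
v_x=\Bigg\{\sum_m(\tilde s_{xm}+\eta)\Bigg\}\sum_m\frac{s_{xm}^2+\{f_x(m)-\tilde f_x(m)\}^2}{\tilde s_{xm}+\eta}.
\]
Note that $\eta n_1\ge n\bar w\ge N\to\infty$. Consider the event that stratum $x$ is nonempty in the first stage and that $\tilde f_x$ is within a small fixed distance of $f_x$.

On this event, the terms with $s_{xm}=0$ vanish, because $\tilde f_x(m)=f_x(m)$ for those levels. The other denominators are bounded away from zero. So $v_x$ is bounded on this event, and it converges in probability to $H_x^2$.

By Chebyshev's inequality, the complementary event has probability $O(1/n_1)$. Since $v_x=O(1/\eta)$ always, that event contributes $O\{1/(\eta n_1)\}\to0$ to the expectation. Thus $E[v_x]\to H_x^2$. None of these bounds depends on $r_0$ or $r_1$, so the upper bound is uniform over $\cP$.

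\end{document}
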